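\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\vmax}{\mathrm{vmax}}

\title{From hidden sets to edge-antipodal polytopes\\ with superexponentially many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many vertices can a $d$-dimensional polytope have if the endpoints of each of its edges lie on two distinct parallel supporting hyperplanes? The cube has $2^d$. Swanepoel proved an upper bound of $(d/2+1)^d$ and conjectured that the truth is exponential in $d$. We disprove this conjecture and show that the answer is $d^{(1/2+o(1))d}$.
\end{abstract}

\section{Introduction}
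In this note we determine the growth rate of the largest number of vertices of an edge-antipodal polytope. Two vertices $x,y$ of a polytope $P$ are {\em antipodal} if some affine function that is not constant on $P$ attains its minimum over $P$ at $x$ and its maximum at $y$. They are {\em strictly antipodal} if the function can be chosen to attain these values at no other points of $P$. Following Talata \cite{Talata}, we call $P$ {\em edge-antipodal} if the endpoints of every edge of $P$ are antipodal. {\em Strictly edge-antipodal} polytopes are defined in the same way. We write $\vmax(d)$ for the largest number of vertices of an edge-antipodal $d$-polytope.

The same polytopes arise in the work of Lawlor and Morgan \cite{LawMor} on cones that minimize surface energy. A polytope in a normed space is {\em subequilateral} if the length of each of its edges equals its diameter. Norming functionals of the edge vectors show that such a polytope is edge-antipodal. Conversely, an edge-antipodal $d$-polytope $P\subset\R^d$ is subequilateral in the norm with unit ball $P-P$.

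If {\em all} pairs of vertices of a $d$-polytope are antipodal, then by the theorem of Danzer and Gr\"unbaum \cite{DanzGrunb} it has no more vertices than the $d$-cube. In dimension three the condition on edges alone is just as restrictive: Csik\'os \cite{Csikos} proved that $\vmax(3)\leq 12$, and Bezdek, Bisztriczky, and B\"or\"oczky \cite{BBB} that $\vmax(3)=8$. For $d\geq 4$, however, Talata found edge-antipodal $d$-polytopes with a non-antipodal pair of vertices (see \cite{Csikos,Swan07}), and even the finiteness of $\vmax(d)$ is not obvious. It was conjectured by Talata and established by P\'or, see \cite{Swan07}. Swanepoel \cite{Swan07} then obtained the explicit estimate on the right-hand side of
\begin{equation}\label{old}
2^d\leq \vmax(d)\leq (d/2+1)^d \qquad (d\geq 2).
\end{equation}
He also conjectured that $\vmax(d)\leq C^d$ for an absolute constant $C$; see \cite[Section 3]{Swan18}, where the problem is phrased in terms of subequilateral polytopes. To our knowledge, neither bound in Eq.~\eqref{old} has been improved for large $d$.

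We improve both of them. The new bounds agree up to lower-order terms in the exponent, and they show that the conjecture is false.

\begin{theorem}\label{main-thm}
There are absolute constants $c,C>0$ such that for all sufficiently large $d$,
\[
\left(\frac{c\sqrt d}{\ln d}\right)^{d}\leq \vmax(d)\leq \big(C\sqrt d\,\big)^{d}.
\]
In particular, $\vmax(d)=d^{(1/2+o(1))d}$. The lower bound holds even for polytopes that are subequilateral in a smooth and strictly convex norm.
\end{theorem}

To have this many vertices, a polytope must contain a huge set of vertices no two of which are antipodal, and hence no two of which are adjacent. The next definition isolates what we need from such a set. Let $U$ and $V$ be disjoint nonempty finite subsets of $\R^n$, and let $M\geq 1$. We say that $U$ is {\em $M$-hidden by $V$} if
\begin{enumerate}
\item[(i)] the midpoint of any two distinct points of $U$ belongs to $\conv(V)$, and
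\item[(ii)] for each $u\in U$ there is an affine function $f_u$ with $f_u(u)=0$ and $1\leq f_u(x)\leq M$ for all other $x\in U\cup V$.
\end{enumerate}
This is a quantitative variant of the hiding sets of Kaibel and Weltge \cite{KaiWel}. The lower bound of Theorem~\ref{main-thm} comes from combining two lemmas.

\begin{lemma}\label{splitting}
Suppose that $U\subset \R^n$ is $M$-hidden by $V$. Let $s$ be a positive integer and $q$ a prime such that $q>2M$, $q>2s$, and $q^s\geq |V|$. Then there is a strictly edge-antipodal polytope of dimension at most $n+(2s+1)q$ with $|U|+q|V|$ vertices.
\end{lemma}

\begin{lemma}\label{large-hidden}
For all positive integers $b,r,L$, there are sets $U,V\subset\R^{r(b+1)+1}$ such that $U$ is $(4L^2+1)$-hidden by $V$, $|V|=r(2L+1)^b$, and $|U|\geq (L/5)^{br}$.
\end{lemma}

The use of spare coordinates in Lemma~\ref{splitting} is in the spirit of Novik's construction of centrally symmetric $2$-neighborly polytopes \cite{Novik}, which in turn builds on the acute sets of Gerencs\'er and Harangi \cite{GerHar}. There, a configuration is placed in a coordinate hyperplane and perturbed with the help of the spare coordinate until the required pairs become strictly antipodal. Novik's perturbation is balanced: points move two at a time, so that each pair keeps its centroid. We use $o(d)$ spare coordinates and groups of $q$ points in place of pairs. Each point of $V$ is split into $q$ points that have it as their centroid, while $U$ stays where it is. Since the centroids are kept, $U$ remains hidden and spans no edges. Since $q$ is large, all other pairs become strictly antipodal. A precursor of this last effect is Talata's example, in which two vertices lie on opposite sides of the centroid of a simplex.

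The upper bound rests on the following lemma. Its counterpart for the distance between two vertices is the main step of \cite{Swan07}.

\begin{lemma}\label{depth}
Let $P\subset\R^d$ be an edge-antipodal $d$-polytope. In the norm with unit ball $P-P$, each vertex of $P$ is at distance at least $1/d$ from the convex hull of the other vertices.
\end{lemma}

Section 2 contains the proof of Lemma~\ref{splitting}. In Section 3 we prove Lemma~\ref{large-hidden} and deduce the lower bound, and in Section 4 we prove Lemma~\ref{depth} and deduce the upper bound. Section 5 lists several questions that remain.

\section{Polytopes with a hidden set of vertices}
Here we prove Lemma~\ref{splitting}. Standard facts on polytopes that we use without comment can be found in \cite{Ziegler}.

The directions in which we split the points of $V$ are given by vertices of a cube, namely by the graphs of low-degree polynomials, as in the codes of Kautz and Singleton \cite{KauSin}. Put $\ell=2s+1$ and fix an $\ell$-element subset $I$ of the field $\F_q$; this is possible since $q>2s$. For a polynomial $\pi\in\F_q[X]$ of degree at most $s$, let $\xi(\pi)\in\R^{I\times\F_q}=\R^{\ell q}$ be the $0/1$ vector whose $(i,j)$-th entry is $1$ if and only if $\pi(i)=j$. Let $o\in\R^{\ell q}$ be the vector with all entries equal to $1/q$. Then
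\begin{equation}\label{centroid}
\frac1q\sum_{t\in\F_q}\xi(\pi+t)=o.
\end{equation}

There are $q^s\geq |V|$ polynomials of degree at most $s$ with zero constant term. Assign distinct such polynomials $\pi_v$ to the points $v\in V$, and define the following subsets of $\R^n\times\R^{\ell q}$:
\[
\widehat U:=\{(u,o)\mid u\in U\},\qquad
W:=\big\{\big(v,\xi(\pi_v+t)\big)\mid v\in V,\ t\in\F_q\big\}.
\]
The polynomials $\pi_v+t$ are pairwise distinct, so $\widehat U\cup W$ has $|U|+q|V|$ elements. We claim that $P:=\conv(\widehat U\cup W)$ is the desired polytope. (Contracting the second factor towards $o$ is an affine isomorphism, so the splitting can be made as small as one likes.)

For $w=(v,\xi(\pi))\in W$, consider the linear function $\lambda_w(x,y):=\langle \xi(\pi),y\rangle/\ell$ on $\R^n\times\R^{\ell q}$. Two distinct polynomials of degree at most $s$ agree at no more than $s<\ell/2$ points. Therefore,
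\begin{equation}\label{lambda}
\lambda_w(w)=1,\qquad 0\leq\lambda_w<\tfrac12 \ \text{ on } W\setminus\{w\},\qquad \lambda_w=\tfrac1q \ \text{ on } \widehat U.
\end{equation}
Pairs of distinct points of $\widehat U\cup W$ are of three kinds.

\medskip\noindent{\bf Case 1:} $w,w'\in W$. By Eq.~\eqref{lambda}, the function $\lambda_w-\lambda_{w'}$ is larger than $\frac12$ at $w$ and smaller than $-\frac12$ at $w'$. At the remaining points of $W$ it lies strictly between $-\frac12$ and $\frac12$, and on $\widehat U$ it vanishes. Hence $w$ and $w'$ are strictly antipodal vertices of $P$.

\medskip\noindent{\bf Case 2:} $\hat u=(u,o)\in\widehat U$ and $w\in W$. Take $f_u$ from condition (ii) and set
\[
g(x,y):=\frac{f_u(x)}{2M}+\lambda_w(x,y).
\]
The first summand vanishes at $\hat u$ and lies in $[\frac1{2M},\frac12]$ at all other points of $\widehat U\cup W$. Together with Eq.~\eqref{lambda} this gives $g(\hat u)=\frac1q$, $g(w)>1$, and
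\[
\frac1{2M}\leq g<1 \ \text{ on } W\setminus\{w\},\qquad
\frac1q+\frac1{2M}\leq g\leq \frac1q+\frac12 \ \text{ on } \widehat U\setminus\{\hat u\}.
\]
As $q>2M\geq 2$, all values in the last display are strictly between $\frac1q$ and $1$. Thus $\hat u$ is the only minimizer of $g$ on $P$ and $w$ is the only maximizer, so $\hat u$ and $w$ are strictly antipodal vertices of $P$.

\medskip\noindent{\bf Case 3:} $\hat u,\hat u'\in\widehat U$. By Eq.~\eqref{centroid}, $\conv(W)$ contains $(v,o)$ for each $v\in V$. By condition (i), it then contains the midpoint of $[\hat u,\hat u']$. Consequently, every face of $P$ that contains this midpoint also contains a point of $W$. But the segment $[\hat u,\hat u']$ misses $W$, because $o$ is not a $0/1$ vector. Hence $[\hat u,\hat u']$ is not an edge of $P$.

\medskip Cases 1 and 2 show that all points of $\widehat U\cup W$ are vertices of $P$, and Case 3 shows that every edge of $P$ falls under Case 1 or Case 2. This proves Lemma~\ref{splitting}.

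\section{Construction of a large hidden set}
We now turn to Lemma~\ref{large-hidden}. Lifting a grid to a paraboloid and lowering its even points produces a large hidden set. The set that hides it is then even larger, however, and would be too expensive to split. We therefore use $r$ small grids in independent subspaces, and place the hidden points slightly below averages that take one point from each grid.

Write the points of $\R^{r(b+1)+1}$ as $x=\big((t_1,x_1),\ldots,(t_r,x_r),h\big)$ with $t_j,h\in\R$ and $x_j\in\R^b$. Let $e$ be the unit vector in the direction of $h$, and let $\|\cdot\|$ denote the Euclidean norm. Put $G:=\{0,1,\ldots,2L\}^b$. For $1\leq j\leq r$ and $a\in G$, let $p(j,a)$ be the point with $(t_j,x_j)=(1,a)$, $h=\|a\|^2$, and all other coordinates zero. These $r(2L+1)^b$ points form the set $V$. For $A=(a_1,\ldots,a_r)\in G^r\subset\Z^{br}$, define
\[
m(A):=\frac1r\sum_{j=1}^r p(j,a_j)\in\conv(V)\qquad\text{and}\qquad u(A):=m(A)-be.
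\]

We use only a well-separated collection of vectors $A$, chosen by the usual greedy argument. The number of $z\in\Z^{br}$ with $\|z\|^2<br$ is at most
\[
\sum_{z\in\Z^{br}}\exp\big(br-\|z\|^2\big)=\Big(\sum_{i\in\Z}\exp(1-i^2)\Big)^{br}<5^{br}.
\]
Hence a maximal subset of $\{0,\ldots,L\}^{br}$ with all pairwise squared distances at least $br$ has at least $(L/5)^{br}$ elements. Multiplying it by $2$, we obtain a set $\mathcal C\subset G^r$ of vectors with even entries such that
\begin{equation}\label{code}
4br\leq \|A-A'\|^2\leq 4L^2br\qquad\text{for all distinct } A,A'\in\mathcal C.
\end{equation}
Let $U:=\{u(A)\mid A\in\mathcal C\}$.

To check condition (i), take distinct $A,A'\in\mathcal C$. Their entries are even, so $B:=(A+A')/2$ belongs to $G^r$. By the parallelogram law,
\[
\frac{m(A)+m(A')}2=m(B)+\tau e,\qquad\text{where }\ \tau=\frac{\|A-A'\|^2}{4r}\geq b.
\]
The midpoint of $u(A)$ and $u(A')$ is $m(B)+(\tau-b)e$. It lies on the segment from $m(B)$ to $m(B)+\tau e$, and both endpoints of this segment are in $\conv(V)$.

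To check condition (ii), associate with $A=(a_1,\ldots,a_r)\in\mathcal C$ the affine function
\[
f_A(x):=1+\frac1b\Big(h+\sum_{j=1}^r\big(\|a_j\|^2t_j-2\langle a_j,x_j\rangle\big)\Big).
\]
Direct substitution gives
\[
f_A\big(p(j,a)\big)=1+\frac{\|a-a_j\|^2}{b}\qquad\text{and}\qquad f_A\big(u(A')\big)=\frac{\|A-A'\|^2}{br}.
\]
The first value lies in $[1,4L^2+1]$. The second is $0$ if $A'=A$, and by Eq.~\eqref{code} it lies in $[4,4L^2]$ for all other $A'\in\mathcal C$. This establishes (ii). It also shows that the points $u(A)$ are pairwise distinct and do not belong to $V$. Lemma~\ref{large-hidden} is proved.

\medskip\noindent{\bf The lower bound of Theorem~\ref{main-thm}.} For large $d$, set
\[
b:=\lceil\ln d\rceil,\qquad L:=\big\lfloor \sqrt d/\ln d\big\rfloor,\qquad M:=4L^2+1,\qquad s:=b+2,
\]
and use Bertrand's postulate to pick a prime $q$ with $2M<q\leq 4M$. Then $q=\Theta(d/\ln^2d)$, so $q>2s$, $q\geq 2L+1$, $q^2\geq d$, and $(2s+1)q=O(d/\ln d)$. Let $r$ be the largest integer with
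\[
r(b+1)+1+(2s+1)q\leq d.
\]
Then $br=d-O(d/\ln d)$. The sets from Lemma~\ref{large-hidden} satisfy $|V|=r(2L+1)^b\leq q^{b+2}=q^s$, so Lemma~\ref{splitting} applies. It yields a strictly edge-antipodal polytope $P$ of dimension at most $d$ whose number of vertices is at least
\[
(L/5)^{d-O(d/\ln d)}=L^d\cdot \exp(-O(d))\geq \big(c\sqrt d/\ln d\big)^d.
\]

If $\dim P<d$, replace $P$ by the pyramid with base $P\times\{0\}$ and apex $(z,1)$, where $z$ is in the relative interior of $P$. The pyramid is again strictly edge-antipodal. For an edge of the base, use the old function, extended so as not to depend on the last coordinate. For the edge joining a vertex $x$ to the apex, add a large multiple of the last coordinate to a function whose only minimizer on $P$ is $x$. Repeating this step, we may assume that $P$ is a $d$-polytope in $\R^d$.

It remains to produce the norm. Strict antipodality of $x$ and $y$ implies that $x-y$ is a vertex of $P-P$. Let $\pm z_1,\ldots,\pm z_N$ be the vertices of $P-P$, and choose linear functions $\phi_i$ with $\phi_i(z_i)=1$ and $|\phi_i(z_j)|<1$ for $j\neq i$. Consider
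\[
\Phi(x):=\epsilon\|x\|^2+\sum_{i=1}^N\gamma_i\,\phi_i(x)^{2k}.
\]
The matrix $\big(\phi_i(z_j)^{2k}\big)$ tends to the identity as $k\to\infty$. So for a large integer $k$ and a small $\epsilon>0$, the equations $\Phi(z_j)=1$ have a solution with all $\gamma_i>0$. The set $\{\Phi\leq1\}$ is then the unit ball of a smooth and strictly convex norm. It contains $P-P$ and has all edge vectors of $P$ on its boundary, so $P$ is subequilateral in this norm.

\section{An upper bound on the number of vertices}
We begin with the proof of Lemma~\ref{depth}. Put $K:=P-P$. Let $u$ be a vertex of $P$ with neighbors $w_1,\ldots,w_N$, and let $x$ be a convex combination of the vertices other than $u$.

The cone spanned by the edges at $u$ contains $P$ \cite[Lemma 3.6]{Ziegler}. Thus each vertex $v\neq u$ can be written as $v=u+\sum_i\alpha_i(w_i-u)$ with all $\alpha_i\geq0$. Here $\sum_i\alpha_i\geq 1$, since otherwise the vertex $v$ would be a convex combination of points of $P$ that gives positive weight to $u$. Averaging these representations shows that the set
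\[
Q:=\Big\{\alpha\in\R^N \ \Big|\ \alpha\geq0,\ \sum_i\alpha_i(w_i-u)=x-u\Big\}
\]
contains a point with $\sum_i\alpha_i\geq1$. The set $Q$ is bounded, because some linear function is positive on all the vectors $w_i-u$. So the maximum of $\sum_i\alpha_i$ on $Q$ is attained at a vertex $\alpha$ of $Q$. Such a vertex has at most $d$ nonzero coordinates, and therefore $\alpha_j\geq1/d$ for some $j$.

Since $u$ and $w_j$ are antipodal, there is a linear function $g$ with $g(w_j-u)=1$ and $0\leq g(y-u)\leq1$ for all $y\in P$. Then $|g|\leq1$ on $K$, while
\[
g(x-u)=\sum_i\alpha_i\,g(w_i-u)\geq\alpha_j\geq 1/d.
\]
Hence the $K$-norm of $x-u$ is at least $1/d$, as Lemma~\ref{depth} asserts.

\medskip\noindent{\bf The upper bound of Theorem~\ref{main-thm}.} We push each vertex outward along a normal vector and then apply a packing argument. This device is due to Dudley \cite{Dudley} and to Bronshtein and Ivanov \cite{BroIva}; see \cite{NNR} for a closely related estimate on approximation by polytopes. To control the dependence on $d$ we use Milman's theorem on $M$-ellipsoids \cite{Milman} (see also \cite[Ch.~8]{AGM}). As usual, $K^\circ$ denotes the polar of $K$.

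\begin{theorem}[Milman]\label{milman}
There is an absolute constant $C_0$ with the following property. For every convex body $K=-K$ in $\R^d$, there is an ellipsoid $E=-E$ such that $K$ can be covered by at most $C_0^d$ translates of $E$, and $K^\circ$ by at most $C_0^d$ translates of $E^\circ$.
\end{theorem}

Let $P\subset\R^d$ be an edge-antipodal $d$-polytope and let $K=P-P$. After an affine transformation we may assume that $0\in P$, so that $P\subseteq K$, and that the ellipsoid of Theorem~\ref{milman} is the Euclidean unit ball. By Lemma~\ref{depth} and the separation theorem, for each vertex $u$ there is a vector $\nu_u\in K^\circ$ such that $\langle\nu_u,v-u\rangle\geq1/d$ for all vertices $v\neq u$. Set $z_u:=u-\nu_u$. For distinct vertices $u$ and $v$,
\[
\|z_v-z_u\|^2=\|(v-u)+(\nu_u-\nu_v)\|^2\geq 4\langle \nu_u-\nu_v,\,v-u\rangle\geq 8/d.
\]
Hence the open balls of radius $\rho:=\sqrt{2/d}$ around the points $z_u$ are pairwise disjoint. All these points lie in $K+K^\circ$, which can be covered by at most $C_0^{2d}$ balls of radius $2$. Comparing volumes, we see that a ball of radius $2$ contains at most $(1+2/\rho)^d$ of them. Therefore $P$ has at most $C_0^{2d}\big(1+\sqrt{2d}\,\big)^d$ vertices, and Theorem~\ref{main-thm} is proved.

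\section{Concluding remarks and open problems}
Theorem~\ref{main-thm} determines $\ln\vmax(d)$ asymptotically, but it determines $\vmax(d)^{1/d}$ only up to a factor of order $\ln d$. The loss in our construction comes from two groups of coordinates that are constant on $\widehat U$: the coordinates $t_j$ of Section 3 and the spare coordinates of Section 2. Each group has to be kept to size $O(d/\ln d)$. We do not know whether $\vmax(d)^{1/d}$ is of order $\sqrt d$.

Central symmetry does not change the growth rate. If $P\subset\R^{d-1}$ is an edge-antipodal $(d-1)$-polytope, then the convex hull of $P\times\{1\}$ and $(-P)\times\{-1\}$ is a centrally symmetric edge-antipodal $d$-polytope with twice as many vertices. Indeed, the last coordinate takes care of the edges between the two copies of $P$. For the other edges, observe that an affine function mapping $P\times\{1\}$ onto $[-1,1]$ extends to a linear function on $\R^d$ with the same range on the second copy. The resulting polytopes need not be strictly edge-antipodal, and one may ask how many vertices are possible when both strictness and central symmetry are required.

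Lastly, our examples overtake the cube only in high dimensions, whereas $\vmax(3)=2^3$ by \cite{BBB}. What is the smallest $d$ for which $\vmax(d)>2^d$?

\end{document}
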